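\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sym}{\mathrm{s}}

\title{Exact Asymptotics of Helium--type Ground States\\ up to the Ionization Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ground state of a helium--type atom up to a bounded factor on the whole configuration space. The bounds are uniform in the electron repulsion, from zero up to and including the critical value at which the ground state energy reaches the essential spectrum. The previous global bounds left open a factor which grows like a stretched exponential. The correct profile contains an explicit power of the distance between the electrons.

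We also find the exact asymptotics at infinity, with a relative error which tends to zero uniformly in all directions. This result allows for a finite nuclear mass, under a condition which is automatic at critical coupling.
\end{abstract}

\noindent\textbf{Keywords:} helium ground state, threshold eigenfunctions, two--sided pointwise bounds, Coulomb correlation, finite nuclear mass

\section{Introduction}

The shape of an atomic ground state far from the nucleus shows how the atom gives up its electrons. In this paper we find this shape for atoms with two electrons. After scaling, such an atom with a fixed nucleus of charge $Z=1/U$ is described by
\begin{equation}\label{eq:HU}
H_U=-\Delta_{x_1}-\Delta_{x_2}-\frac1{r_1}-\frac1{r_2}+\frac U{r_{12}}
\end{equation}
on $L^2(\R^6)$, where $r_j=|x_j|$ and $r_{12}=|x_1-x_2|$. We write $|x|_\infty=\max(r_1,r_2)$ and $|x|_0=\min(r_1,r_2)$.

We recall some known facts, see \cite[Section 1 and Appendix D]{HJL}. The essential spectrum of $H_U$ is $[-\frac14,\infty)$. The energy $E_U=\inf\operatorname{spec}H_U$ is concave and continuous in $U$, with $E_0=-\frac12$. There is a critical coupling $1<U_c\le2$ such that the ionization energy
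\[
\eps_U=-\tfrac14-E_U
\]
is positive for $U<U_c$ and zero at $U_c$. A unique positive normalized ground state $\psi_U$ exists for all $0\le U\le U_c$. At the endpoint this is due to \cite{HOS}, see also \cite{FLS}.

Hundertmark, Jex, and Lange \cite{HJL} found the leading terms of $\ln\psi_U$. With
\[
F_U(r)=\int_0^r\Big(\eps_U+\frac{(U-1)_+}{s}\Big)^{1/2}ds
\]
their main theorem says that, uniformly in $0\le U\le U_c$,
\begin{equation}\label{eq:HJL}
\big|\ln\psi_U(x)+F_U(|x|_\infty)+\tfrac12|x|_0\big|\le C+K_1|x|_\infty^{\kappa_1}+K_2|x|_0^{\kappa_2}
\end{equation}
for any $K_1,K_2>0$, $\frac16<\kappa_1<\frac12$, and $(3-2\kappa_1)/4<\kappa_2<1$. We remove the unbounded terms on the right hand side by identifying the missing factors. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\begin{theorem}[Optimal bounds at critical coupling]\label{thm:critical}
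On all of $\R^6$,
\[
\psi_{U_c}(x)\asymp(1+|x|_\infty)^{-3/4}\Big(\frac{1+r_{12}}{1+|x|_\infty}\Big)^{U_c}
\exp\Big(-2(U_c-1)^{1/2}|x|_\infty^{1/2}-\tfrac12|x|_0\Big).
\]
\end{theorem}

This is the endpoint of a family of bounds. Put
\[
\nu_U=\frac{U}{1-2\sqrt{\eps_U}},\qquad
u_U(r)=r^{\kappa-1}\Big(\eps_U+\frac{(U-1)_+}r\Big)^{-1/4}e^{-F_U(r)},
\]
where $\kappa=(1-U)/(2\sqrt{\eps_U})$ for $U<1$ and $\kappa=0$ for $U\ge1$. Lemma \ref{lem:sigma} shows $1\le\nu_U\le4$ for $0<U\le U_c$.

\begin{theorem}[Optimal bounds in the whole range of couplings]\label{thm:uniform}
For all $0\le U\le U_c$ and $x\in\R^6$,
\begin{equation}\label{eq:uniform}
\psi_U(x)\asymp u_U(1+|x|_\infty)\,e^{-|x|_0/2}\,
\min\Big\{1,\frac{1+Ur_{12}}{U^2|x|_\infty}\Big\}^{\nu_U},
\end{equation}
with constants independent of $U$ and $x$. The last factor is $1$ if $U|x|_\infty=0$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:uniform} the left hand side of \eqref{eq:HJL} is at most $C\ln(2+|x|_\infty)$. Hence \eqref{eq:HJL} holds for every $\kappa_1>0$ and with $K_2=0$. Moreover, for fixed $U>0$ and large $y\in\R^3$ we get $\psi_U(y,y)\asymp|y|^{-\nu_U}\psi_U(y,-y)$. So no function of $|x|_0$ and $|x|_\infty$ alone is comparable to $\psi_U$.
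\end{remark}

Our third result replaces the two constants by a single one. Here the nucleus may have a finite mass. Let $\beta\in[0,1)$ be the mass of an electron divided by the sum of the masses of an electron and the nucleus. In the center of mass frame, with $x_j$ measured from the nucleus, scaling leads to
\[
H=-\Delta_\beta-\frac1{r_1}-\frac1{r_2}+\frac U{r_{12}},\qquad
\Delta_\beta=\Delta_{x_1}+\Delta_{x_2}+2\beta\,\nabla_{x_1}\!\cdot\nabla_{x_2}.
\]
For $\beta=0$ this is $H_U$. Let $\psi$ be a positive normalized ground state of $H$ with energy $E=-\frac14-\eps$. Define
\[
d=1-\beta^2,\quad w=2\sqrt{d\eps},\quad\sigma=1-\beta-w,\quad\nu=\frac U\sigma,\quad\lambda=\frac{\sigma}{4(1-\beta)}.
\]
We call $(\beta,U,\eps)$ \emph{admissible} if $U>0$, $\eps\ge0$, $\eps+(U-1)_+>0$, and $\sigma>0$.

The asymptotic profile has three ingredients. The first is a WKB function for the outer electron,
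\begin{equation}\label{eq:u}
u(r)=r^{\kappa-1}P(r)^{-1/2}\exp\Big(-\int_0^rP(s)\,ds\Big),\qquad P(r)=\Big(\frac{\eps+(U-1)_+/r}{d}\Big)^{1/2},
\end{equation}
with $\kappa=(1-U)/w$ for $U<1$ and $\kappa=0$ otherwise. For $\beta=0$ it equals $u_U$.

The second is a Coulomb phase. Let $X=x_1-\beta x_2$ and $R=|X|$, and let hats denote unit vectors. In the coordinates $(X,x_2)$ consider the straight path $x(t)$ given by
\[
X(t)=(R-wt)\hat X,\qquad x_2(t)=(r_2-t)\hat x_2,\qquad0\le t\le r_2,
\]
and set
\begin{equation}\label{eq:Theta}
W=\frac U{r_{12}}-\frac1{r_1}-\frac{U-1}R,\qquad\Theta(x)=\int_0^{r_2}W(x(t))\,dt.
\end{equation}

The third is built from Kummer's function $M={}_1F_1$:
\[
m(z)=\Gamma(1+\nu)M(-\nu,1,-z),\qquad\gamma(z)=z^{-\nu}m(z),\qquad\zeta=R-(1-\beta)r_2+r_{12}\ge0.
\]
For large $|x|$ we now define
\begin{equation}\label{eq:Phi}
\Phi(x_1,x_2)=u(R)\,e^{-r_2/2}\,\gamma(\lambda\zeta)\,e^{-\Theta(x)}\qquad\text{if }r_2\le r_1+|x|^{1/2},
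\end{equation}
and $\Phi=0$ otherwise. By Lemma \ref{lem:phase} the expression in \eqref{eq:Phi} extends continuously to $\zeta=0$.

\begin{theorem}[Exact asymptotics, finite or infinite nuclear mass]\label{thm:exact}
Let $(\beta,U,\eps)$ be admissible. There is a constant $C_*>0$ such that, for every $0<\alpha<\frac12$,
\[
\psi(x)=C_*\big[\Phi(x_1,x_2)+\Phi(x_2,x_1)\big]\big(1+O(|x|^{-\alpha})\big)
\]
as $|x|\to\infty$, uniformly in all directions. The constants $C_*$, $1/C_*$, and the error are uniformly bounded on compact sets of admissible triples.
\end{theorem}

\begin{remark}
For $\beta=0$ every $0<U\le U_c$ is admissible, by Lemma \ref{lem:sigma}. In this case $\Theta$ is elementary. With $v=\hat x_2-w\hat x_1$,
\[
\Theta=\frac U{|v|}\ln\frac{\zeta+(\sigma+|v|)r_2}{\zeta+(\sigma-|v|)r_2}+\frac Uw\ln\Big(1-\frac{wr_2}{r_1}\Big),
\]
where the last term is $-Ur_2/r_1$ if $w=0$. At critical coupling, \eqref{eq:Phi} is therefore a constant multiple of
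\[
\frac{M\big(-U_c,1,-\frac14(r_1-r_2+r_{12})\big)}{r_1^{3/4}\,(r_1+r_2+r_{12})^{U_c}}
\exp\Big(-2(U_c-1)^{1/2}r_1^{1/2}-\frac{r_2}2+U_c\frac{r_2}{r_1}\Big).
\]
\end{remark}

\begin{remark}
Sharp anisotropic bounds for finite nuclear mass were left open in \cite{HJL}. At a critical coupling larger than one a ground state exists \cite{Gri}, and then $\sigma=1-\beta>0$. So Theorems \ref{thm:exact} and \ref{thm:twosided} settle the critical case for every such mass. By Lemma \ref{lem:sigma} we also have $\sigma>0$ if $8\beta<U\le1$, which includes $\mathrm H^-$, $\mathrm{He}$, $\mathrm{Li}^+,\dots$ with their physical nuclear masses. We prove nothing for subcritical systems with $\beta>0$ and $\sigma\le0$, such as $\mathrm H_2^+$. We also do not claim that the error exponent in Theorem \ref{thm:exact} is optimal.
\end{remark}

\noindent\textbf{How to guess the profile:} This paragraph is heuristic, and we take $\beta=0$. Without $W$ the variables separate, with approximate solution $u(r_1)e^{-r_2/2}$. In the corresponding diffusion the outer electron drifts towards the nucleus with speed $w=2\sqrt{\eps}$ and the inner one with speed $1$. The potential $W$ accumulated on the way gives the factor $e^{-\Theta}$. Two electrons which start close together separate with speed $\sigma=1-w$, so this factor is about
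\[
\exp\Big(-\int_0^{r_2}\frac{U\,dt}{r_{12}+\sigma t}\Big)=\Big(\frac{r_{12}}{r_{12}+\sigma r_2}\Big)^{U/\sigma}.
\]
This explains the exponent $\nu$. At distances $r_{12}\lesssim1/\sigma$ diffusion competes with the drift. There one has to solve a two--body Coulomb problem, which produces $\gamma$.

\medskip
Let us compare our results with earlier work. Below the threshold, the linear term of $\ln\psi_U$ follows from the upper bounds of Agmon \cite{Ag82} and the lower bounds of T.~Hoffmann-Ostenhof \cite{HO80} and Carmona and Simon \cite{CS}. For the one--particle density, sharp power prefactors are known from \cite{AHOM} below the threshold. At the threshold they are known from \cite{HOS} up to an arbitrarily small loss in the power, and from Goto \cite{Goto} without loss. The factorization of $\psi_U$ when only one electron is far away was proved by Lieb and Simon \cite{LS} and by Combes and M.~and T.~Hoffmann-Ostenhof \cite{CHO}.

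The strongest result on this factorization that we know is again due to Goto \cite{Goto}. It includes the threshold and bosonic atoms with more electrons. It shows that $\psi_U$, divided by the square root of the density at $x_1$, differs from the hydrogen ground state by $O(r_1^{-2+a}\ln r_1)$ for $r_2\le r_1^a$, $0<a<1$. For bounded $r_2$ this is a better rate than ours. The error is additive, however, and the hydrogen ground state decays exponentially. So it determines $\psi_U$ up to a bounded factor only where $r_2\lesssim\ln r_1$. To our knowledge, \eqref{eq:HJL} was so far the best two--sided bound on the whole space.

The building blocks of $\Phi$ are borrowed. Eikonal phases and confluent hypergeometric factors are used in the same way to describe scattering states of three charged particles \cite{Mer,BBK,AM}. Comparison functions which depend on $r_{12}$ appear in \cite{HO80,HJL}. The projection argument in Section \ref{sec:cluster} follows the ideas of \cite{CHO,Goto}.

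\medskip
\noindent\textbf{Strategy of the proof:} A slight modification $\phi$ of $\Phi$ solves the Schr\"odinger equation up to an error which is integrable along the paths $x(t)$. Factors $1\pm o(1)$ turn $\phi$ into super-- and subsolutions. We add their images under the exchange of the electrons, so no boundary terms arise on $r_1=r_2$. The comparison principle then gives bounds up to constants. With these we identify $C_*$ where one electron stays near the nucleus, and a second comparison carries this constant to all other directions. As $U\to0$ the speed $\sigma$ vanishes, and we treat $|x|\lesssim U^{-2}$ and $|x|\gtrsim U^{-2}$ separately.

\medskip
\noindent\textbf{Organization of the paper:} Section \ref{sec:one} collects one particle facts. The approximate solution is constructed in Section \ref{sec:approx}, and the two--sided bounds for admissible triples are proved in Section \ref{sec:bounds}. Section \ref{sec:exact} proves Theorem \ref{thm:exact}, and Section \ref{sec:weak} proves Theorems \ref{thm:critical} and \ref{thm:uniform}. The appendices contain the comparison principle and simple bounds on $\sigma$.

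\section{One particle ingredients}\label{sec:one}

In Sections \ref{sec:one}--\ref{sec:exact} the parameters lie in a fixed compact set of admissible triples. Constants, including those hidden in the word ``large'', depend only on this set and on $\alpha$. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

The ground state is unique, hence invariant under rotations and under the exchange $x\mapsto x'=(x_2,x_1)$. It lies in $H^2(\R^6)$ and is locally Lipschitz \cite{Kato}. From now on we normalize it by $\psi(0)=1$. By Harnack's inequality for Kato class potentials \cite{AS} we then have $\psi\asymp1$ on each fixed compact set, uniformly in the parameters. The two--sided bounds below give $\|\psi\|_2\asymp1$, so the change of normalization is harmless.

In the coordinates $(X,x_2)$ we have $\Delta_\beta=d\Delta_X+\Delta_{x_2}$. Accordingly, $\nabla f\cdot\nabla g$ stands for $d\,\nabla_Xf\cdot\nabla_Xg+\nabla_{x_2}f\cdot\nabla_{x_2}g$, and $\partial_R$, $\partial_{r_2}$ are the radial derivatives in these coordinates. We split
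\[
H-E=D_1+D_2+W,\qquad D_1=-d\Delta_X+\eps+\frac{U-1}R,\qquad D_2=-\Delta_{x_2}-\frac1{r_2}+\frac14.
\]
The kernel of $D_2$ is spanned by $e^{-r_2/2}$, and $D_2\ge\frac3{16}$ on its orthogonal complement.

\begin{lemma}\label{lem:u}
Let $p=-u'/u$. For large $R$,
\[
D_1u=O(R^{-2})u,\quad R^{-1/2}\lesssim p\lesssim1,\quad2dp-w=O(R^{-1/2}),\quad\int_R^\infty u(r)^2dr\lesssim R^{1/2}u(R)^2.
\]
\end{lemma}

\begin{proof}
We have $|P'|\lesssim P/r$ and $|P''|\lesssim P/r^2$. If $U\ge1$, then $(ru)''/(ru)=P^2+P^{1/2}(P^{-1/2})''$. If $U<1$, then $P$ is constant, $2dP\kappa=1-U$, and
\[
(ru)''/(ru)=P^2-2P\kappa/r+\kappa(\kappa-1)/r^2.
\]
This gives the first claim. The next two follow from $p=P+O(1/r)$ and $\eps+(U-1)_+\gtrsim1$. Finally, $(r^{1/2}u^2)'=(\frac1{2r}-2p)r^{1/2}u^2\le-cu^2$ for large $r$.
\end{proof}

\begin{lemma}\label{lem:m}
The function $m$ solves
\begin{equation}\label{eq:kummer}
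zm''+(1+z)m'-\nu m=0.
\end{equation}
For $z\ge0$ we have $m\asymp(1+z)^\nu$, $m'>0$, and
\[
\frac{m'}m+\Big|\frac{zm'}m-\nu\Big|\lesssim\frac1{1+z},\qquad\frac{|m''|}m\lesssim\frac1{(1+z)^2}.
\]
For $z\ge1$ we have $|\ln\gamma|\lesssim z^{-1}$ and $|(\ln\gamma)'|+|(\ln\gamma)''|\lesssim z^{-2}$. The constants are uniform for $\nu$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:kummer} is Kummer's equation. Kummer's transformation and the differentiation formula \cite[\S\S13.2, 13.3]{DLMF} give
\[
m^{(j)}(z)=\tbinom\nu j\Gamma(1+\nu)e^{-z}M(1+\nu,1+j,z).
\]
Thus $m$ and $m'$ are positive, and by \cite[\S13.7]{DLMF} we have $m^{(j)}=j!\binom\nu jz^{\nu-j}(1+O(1/z))$ as $z\to\infty$. All claims follow.
\end{proof}

Let
\[
h=u(R)e^{-r_2/2},\qquad T=-w\partial_R-\partial_{r_2}.
\]
Then $T$ is the derivative along the paths $x(t)$, so that $T\Theta=-W$. For any function $\phi=he^G$ the product rule gives
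\begin{equation}\label{eq:conj}
(H-E)(\phi f)=\phi\,(Vf-\cL f),
\end{equation}
where
\begin{align}
V&=W-TG-\Delta_\beta G-|\nabla G|^2+(2dp-w)\partial_RG+D_1u/u,\label{eq:V}\\
\cL&=\Delta_\beta+T-(2dp-w)\partial_R+2\nabla G\cdot\nabla.\notag
\end{align}

\section{An approximate solution}\label{sec:approx}

We work in the region
\[
\cC=\{x:\ |x|\ge R_0,\ r_2-r_1\le2|x|^{1/2}\}
\]
with $R_0$ large. Since $R\ge r_1-\beta r_2$, we have $r_1\asymp R\asymp|x|$ there. We abbreviate $\omega=r_2/R\lesssim1$.

\subsection{Geometry of the electron pair}

The vectors $X$, $(1-\beta)x_2$, and $y=x_1-x_2=X-(1-\beta)x_2$ form a triangle. Put $\tau=2r_{12}-\zeta$. Then $0\le\zeta,\tau\le2r_{12}$ and $\tau\le2(1-\beta)r_2$. Also $\zeta\ge r_{12}+r_1-r_2$, which on $\cC$ gives
\begin{equation}\label{eq:key}
r_{12}\le\zeta+2|x|^{1/2},\qquad\text{hence}\qquad\frac1{1+\zeta}\lesssim\frac{R^{1/2}}{r_{12}}.
\end{equation}
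With $A=1+\frac{\tau}{2R}$ and $B=1-\frac\tau{2(1-\beta)r_2}\in[0,1]$, the law of cosines reads $1+\hat X\cdot\hat y=A\zeta/r_{12}$ and $1+\hat x_2\cdot\hat y=B\zeta/r_{12}$. Therefore
\begin{equation}\label{eq:zeta}
\begin{gathered}
\partial_R\zeta=\frac{A\zeta}{r_{12}},\qquad\partial_{r_2}\zeta=-(1-\beta)\frac{B\zeta}{r_{12}},\qquad
|\nabla\zeta|^2=2\big(dA+(1-\beta)^2B\big)\frac\zeta{r_{12}},\\
\Delta_\beta\zeta=\frac{4(1-\beta)}{r_{12}}+\frac{2d}R-\frac{2(1-\beta)}{r_2}.
\end{gathered}
\end{equation}
Where $r_{12}\le R/2$ we have $r_2\asymp R$ and $A,B=1+O(r_{12}/R)$, so
\begin{equation}\label{eq:zetanear}
T\zeta=\frac{\sigma\zeta}{r_{12}}+O\Big(\frac\zeta R\Big),\quad
|\nabla\zeta|^2=\frac{4(1-\beta)\zeta}{r_{12}}+O\Big(\frac\zeta R\Big),\quad
\Delta_\beta\zeta=\frac{4(1-\beta)}{r_{12}}+O\Big(\frac1R\Big).
\end{equation}

Along the path, $x_1(t)=X(t)+\beta x_2(t)$ has speed at most $w+\beta=1-\sigma$. Thus on $\cC$, for $0\le t\le r_2$,
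\begin{equation}\label{eq:rho}
|x_1(t)|\ge r_1-(1-\sigma)r_2\gtrsim R,\qquad|X(t)|\ge\rho:=R-wr_2\ge r_1-(1-\sigma)r_2\gtrsim R.
\end{equation}

\subsection{The Coulomb phase}

For small $0<\eta\le\frac14$ let $\cN=\{x\in\cC:r_{12}\le\eta R\}$ be the region where the electrons are close to each other. We choose $R_0$ after $\eta$. By \eqref{eq:key} we then have $\zeta\asymp r_{12}\asymp R$ on $\cC\setminus\cN$.

\begin{lemma}\label{lem:phase}
If $\eta$ is small enough, there are smooth functions $q_0,q_1$ of $(\zeta/R,\tau/R)\in[0,2\eta]^2$ such that
\begin{equation}\label{eq:phasenear}
\Theta=-\Big(\nu+\frac\zeta R\,q_1\Big)\ln\frac\zeta R+q_0\qquad\text{on }\cN\cap\{\zeta>0\}.
\end{equation}
On $\cC\setminus\cN$ we have
\begin{equation}\label{eq:phasefar}
|\Theta|\lesssim\omega^2,\qquad|\nabla\Theta|\lesssim R^{-1},\qquad|\partial_R\Theta|\lesssim\omega^2R^{-1},\qquad|\Delta_\beta\Theta|\lesssim R^{-2}.
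\end{equation}
\end{lemma}

\begin{proof}
We have $y(t)=y+tv$ with $v=(1-\beta)\hat x_2-w\hat X$, and
\begin{equation}\label{eq:smooth}
(1-\beta)r_2=R-\frac{\zeta-\tau}2,\qquad1-\hat X\cdot\hat x_2=\frac{\zeta\tau}{2(1-\beta)Rr_2},\qquad|v|^2=\sigma^2+\frac{w\zeta\tau}{Rr_2}.
\end{equation}
The segment $y(t)$ has length $r_2|v|$. Its end points have norms $r_{12}$ and $\rho$, and $r_{12}+\rho=\zeta+\sigma r_2$. The formula for the potential of a segment gives
\[
\int_0^{r_2}\frac{dt}{|y(t)|}=\frac1{|v|}\ln\frac{\zeta+(\sigma+|v|)r_2}{\zeta+(\sigma-|v|)r_2},\qquad
\zeta+(\sigma-|v|)r_2=\zeta\Big(1-\frac{w\tau}{R(\sigma+|v|)}\Big).
\]
By \eqref{eq:smooth}, the quantities $r_2/R$, $\hat X\cdot\hat x_2$, and $|v|$ are smooth functions of $(\zeta/R,\tau/R)$ near the origin. Moreover, $U/|v|-\nu$ is $\zeta/R$ times such a function. The integrals of the other two terms of $W$ depend only on $r_2/R$ and $\hat X\cdot\hat x_2$, and they do so smoothly by \eqref{eq:rho}. This proves \eqref{eq:phasenear}.

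Now let $x\in\cC\setminus\cN$. We have $|y(t)|\ge r_{12}-2t$ and
\[
|y(t)|\ge|X(t)|-(1-\beta)|x_2(t)|\ge r_1-r_2+\sigma t.
\]
Hence $(2+\sigma)|y(t)|\ge\sigma r_{12}-4|x|^{1/2}\gtrsim R$. Together with \eqref{eq:rho}, this shows that the derivatives of $W$ of order $j$ are $O(R^{-1-j})$ along the path. Since $W=0$ at $x_2=0$, we also have $W=O(r_2R^{-2})$ and $\nabla_XW=O(r_2R^{-3})$ along the path. Differentiating $\Theta=r_2\int_0^1W(x(sr_2))\,ds$ under the integral gives \eqref{eq:phasefar}. Here the only singular term, $\Delta_{x_2}r_2=2/r_2$, is multiplied by a factor $O(r_2R^{-2})$.
\end{proof}

\subsection{The error of the approximate solution}

We define $\phi=he^G$ on $\cC$ by
\begin{equation}\label{eq:G}
G=-\Theta+\chi\Big(\frac{r_{12}}{\eta R}\Big)\ln\gamma(\lambda\zeta)-\frac{q_1}R\,\chi(\zeta)\,\zeta\ln\zeta.
\end{equation}
By \eqref{eq:key} the last term is supported in $\cN$. It removes a weak singularity at $\zeta=0$. Indeed, on $\cN$ Lemma \ref{lem:phase} gives
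\begin{equation}\label{eq:Q}
G=\ln m(\lambda\zeta)+Q,\qquad Q=-\nu\ln(\lambda R)-q_0+\frac{q_1}R\big[(1-\chi(\zeta))\zeta\ln\zeta-\zeta\ln R\big],
\end{equation}
which is smooth in $(\zeta,\tau,R)$.

\begin{proposition}\label{prop:approx}
On $\cC$ we have
\begin{gather}
e^G=\gamma(\lambda\zeta)e^{-\Theta}\big(1+O(1/R)\big)\asymp\Big(\frac{1+\zeta}R\Big)^\nu,\label{eq:size}\\
|\nabla G|\lesssim\frac1{1+\zeta}+\frac{\ln R}R,\qquad|\partial_RG|\lesssim\frac{\omega^2\ln R}{r_{12}},\qquad\nabla G\cdot\nabla\zeta\ge-C\frac{\ln R}R,\label{eq:gradG}\\
|V|\lesssim\frac1{R^2}+\frac{\omega^2\ln R}{R^{1/2}r_{12}}.\label{eq:error}
\end{gather}
\end{proposition}

\begin{proof}
On $\cC\setminus\cN$ we have $\ln\gamma(\lambda\zeta)=O(1/R)$. The second term of \eqref{eq:G} is supported there in $r_2\asymp R$, and its first and second derivatives are $O(R^{-2})$. So the claims follow from $T\Theta=-W$, \eqref{eq:V}, \eqref{eq:phasefar}, and Lemma \ref{lem:u}.

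On $\cN$ we have $\omega\asymp1$, and \eqref{eq:size} follows from \eqref{eq:G} and \eqref{eq:Q}. As a function of $(\zeta,\tau,R)$, the first partial derivatives of $Q$ are $O(R^{-1}\ln R)$. The second ones are $O(R^{-2}\ln R)$, apart from an additional term $O(R^{-1}(1+\zeta)^{-1})$ in $\partial_\zeta^2Q$. The three variables have bounded gradients and Laplacians $O(1/r_{12})$, and $|\nabla\zeta|^2\lesssim\zeta/r_{12}$. Hence
\begin{equation}\label{eq:Qbounds}
|\nabla Q|\lesssim\frac{\ln R}R,\qquad|\Delta_\beta Q|\lesssim\frac{\ln R}{R\,r_{12}}.
\end{equation}
Now \eqref{eq:gradG} follows from \eqref{eq:Q}, \eqref{eq:zeta}, and $0<m'/m\lesssim(1+\zeta)^{-1}$.

It remains to bound $V$ on $\cN$. By continuity we may assume $\zeta>0$. Write $z=\lambda\zeta$. Since $|T\zeta|\lesssim\zeta/r_{12}$, formula \eqref{eq:G} gives
\[
TG=W+\frac{T\zeta}\zeta\Big(\frac{zm'}m-\nu\Big)+O\Big(\frac1{R\,r_{12}}\Big).
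\]
From \eqref{eq:Q} and \eqref{eq:Qbounds} we get
\[
\Delta_\beta G+|\nabla G|^2=\lambda^2|\nabla\zeta|^2\frac{m''}m+\lambda\Delta_\beta\zeta\,\frac{m'}m+O\Big(\frac{\ln R}{R(1+\zeta)}+\frac{\ln^2R}{R\,r_{12}}\Big).
\]
We add these two equations, insert \eqref{eq:zetanear} and $4(1-\beta)\lambda=\sigma$, and use Lemma \ref{lem:m} for the remainders. The result is
\[
TG+\Delta_\beta G+|\nabla G|^2-W=\frac\sigma{r_{12}}\,\frac{zm''+(1+z)m'-\nu m}m+O\Big(\frac{\ln R}{R(1+\zeta)}+\frac{\ln^2R}{R\,r_{12}}\Big).
\]
The main term vanishes by \eqref{eq:kummer}. The remainder is $O(R^{-1/2}\ln R/r_{12})$ by \eqref{eq:key}. The last two terms of \eqref{eq:V} are bounded by Lemma \ref{lem:u} and \eqref{eq:gradG}.
\end{proof}

\section{Global upper and lower bounds}\label{sec:bounds}

Fix $0<\alpha<\frac12$ and $\delta>0$ with $\alpha+\delta<\frac12$. For constants $N,K\ge1$ define on $\cC$
\[
b=R^{-\alpha}(\zeta+N)^{-\delta}e^{K\omega},\qquad b_*=\omega^2b-R^{-\alpha}.
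\]
Then $R^{-\alpha-\delta}\lesssim b\lesssim R^{-\alpha}$ and $|b_*|\lesssim R^{-\alpha}$. These two functions will absorb the error $V$.

\begin{lemma}\label{lem:b}
One can choose $N$ and $K$ such that, for large $x\in\cC$,
\begin{align}
\cL b&\le\Big(-\frac c{r_{12}}+\frac C{Rr_2}\Big)b,\label{eq:Lb}\\
\cL b_*&\le-c\Big(\frac{\omega^2}{R^{\alpha+\delta}r_{12}}+\frac1{R^{3/2+\alpha}}\Big).\label{eq:Lbstar}
\end{align}
\end{lemma}

\begin{proof}
Let $S=\zeta+N$. On $\cN$, the bounds \eqref{eq:zeta}, \eqref{eq:zetanear}, and \eqref{eq:gradG} give
\[
\cL\zeta\ge\frac{4(1-\beta)+\sigma\zeta}{r_{12}}-C\Big(\frac\zeta R+\frac{\ln R}R+\frac\zeta{R^{1/2}r_{12}}\Big)\ge c\,\frac{1+\zeta}{r_{12}}-C\frac\zeta R,
\]
where the last step uses \eqref{eq:key}. Also $|\nabla\zeta|^2/S\lesssim N^{-1}(1+\zeta)/r_{12}$. We fix $N$ large and obtain
\begin{equation}\label{eq:LS}
\frac{\cL S^{-\delta}}{S^{-\delta}}=-\delta\frac{\cL\zeta}S+\delta(1+\delta)\frac{|\nabla\zeta|^2}{S^2}\le-\frac c{r_{12}}+\frac CR+\frac C{Rr_2}.
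\end{equation}
On $\cC\setminus\cN$ this holds as well, because there $S\asymp r_{12}\asymp R$ and $|\cL\zeta|\lesssim1+1/r_2$.

Let $f=R^{-\alpha}e^{K\omega}$. By \eqref{eq:rho},
\[
T\ln f=\frac{\alpha w}R-\frac{K\rho}{R^2}\le\frac{C-cK}R.
\]
Moreover, $|\nabla\ln f|\le C_K/R$ and $|\Delta_\beta\ln f|\le C_K/(Rr_2)$. By \eqref{eq:gradG} and \eqref{eq:key}, the products of $\nabla\ln f$ with $\nabla G$ and with $\nabla\ln S$ are at most $C_KR^{-1/2}/r_{12}$ in absolute value. So is $(2dp-w)\partial_R\ln f$. Thus
\[
\frac{\cL b}b\le-\frac c{r_{12}}+\frac{C-cK}R+C_K\Big(\frac1{Rr_2}+\frac1{R^{1/2}r_{12}}\Big).
\]
Fixing $K$ large proves \eqref{eq:Lb}.

For \eqref{eq:Lbstar} we use $T\omega^2=-2\omega\rho/R^2\le-c\omega/R$, $|\nabla\omega^2|\lesssim\omega/R$, and $|\Delta_\beta\omega^2|\lesssim R^{-2}$. With \eqref{eq:Lb} and \eqref{eq:gradG} we get
\[
\frac{\cL(\omega^2b)}b\le-\frac{c\omega^2}{r_{12}}-\frac{c\omega}R+\frac C{R^2}+\frac{C\omega}R\Big(\frac1{R^{1/2}}+\frac1{1+\zeta}\Big).
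\]
The term $\omega R^{-1}(1+\zeta)^{-1}$ is $O(\omega R^{-2})$ off $\cN$ and $O(\omega^2R^{-1/2}/r_{12})$ on $\cN$. Hence
\[
\cL(\omega^2b)\le-c\,\omega^2b/r_{12}+CR^{-2}.
\]
Finally, by Lemma \ref{lem:u} and \eqref{eq:gradG},
\[
\cL R^{-\alpha}=2d\alpha R^{-1-\alpha}(p-\partial_RG)+O(R^{-2-\alpha})\ge cR^{-3/2-\alpha}-\frac{C\omega^2\ln R}{R\,r_{12}}.
\]
Subtracting the last two inequalities gives \eqref{eq:Lbstar}, since $\alpha+\delta<\frac12$.
\end{proof}

We now pass from $\cC$ to the exterior of a ball. Let $\chi_1(x)=\chi((r_2-r_1)/|x|^{1/2})$. For a function $f$ on $\cC$ put
\[
f^\sym(x)=(\chi_1f)(x)+(\chi_1f)(x').
\]

\begin{lemma}\label{lem:sym}
For large $x\in\cC$ with $r_2\ge r_1$,
\begin{equation}\label{eq:exchange}
h(x)\le e^{-\sigma(r_2-r_1)/4}h(x').
\end{equation}
Let $L\ge0$ be fixed and let $f=\phi g$ with $|g|+|\nabla g|\lesssim1$. Suppose $(H-E)f\ge R^{-2}\phi$ for large $x\in\cC$ with $r_2>L$. Then $(H-E)f^\sym\ge0$ for large $x$ with $|x|_0>L$.
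\end{lemma}

\begin{proof}
Let $R'=|x_2-\beta x_1|$. Then $R'^2-R^2=d(r_2^2-r_1^2)$ and $R+R'\ge(1-\beta)(r_1+r_2)$. So $0\le R'-R\le(1+\beta)(r_2-r_1)$, and Lemma \ref{lem:u} gives
\[
\ln\frac{h(x)}{h(x')}=\int_R^{R'}p\,dr-\frac{r_2-r_1}2\le\Big(-\frac\sigma{2(1-\beta)}+CR^{-1/2}\Big)(r_2-r_1).
\]
This proves \eqref{eq:exchange}.

The commutator $[\Delta_\beta,\chi_1]f$ is supported in $|x|^{1/2}\le r_2-r_1\le2|x|^{1/2}$. There it is $O(h(x))=O(e^{-\sigma|x|^{1/2}/4}h(x'))$. At such a point $\chi_1(x')=1$. So by \eqref{eq:size} the second summand of $f^\sym$ contributes at least $c|x|^{-2-\nu}h(x')$ to $(H-E)f^\sym$, which dominates the commutator. The commutator of the second summand is handled by symmetry.
\end{proof}

\begin{theorem}[Two--sided bound for admissible triples]\label{thm:twosided}
For all $x$ with $r_1\ge r_2$,
\[
\psi(x)\asymp u(1+R)\,e^{-r_2/2}\Big(\frac{1+r_{12}}{1+R}\Big)^\nu.
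\]
\end{theorem}

\begin{proof}
Let $f_\pm=\phi(1\pm b_*)$. By \eqref{eq:error} and \eqref{eq:Lbstar} we have $|V|+R^{-2}=o(-\cL b_*)$. So \eqref{eq:conj} gives $\pm(H-E)f_\pm\ge R^{-2}\phi$ for large $x\in\cC$. By Lemma \ref{lem:sym}, $f_+^\sym$ is a supersolution and $f_-^\sym$ is a subsolution outside a fixed large ball. Both are square integrable and comparable to $\phi^\sym$.

On the boundary of the ball, $\psi\asymp1\asymp\phi^\sym$. Lemma \ref{lem:comparison}, applied to $\psi-Cf_+^\sym$ and to $cf_-^\sym-\psi$, yields $\psi\asymp\phi^\sym$ outside the ball.

If $r_1\ge r_2$, then $r_{12}\le\zeta\le2r_{12}$, so $\phi(x)$ has the claimed size by \eqref{eq:size}. The second summand of $\phi^\sym$ is $\lesssim\phi(x)$, by \eqref{eq:exchange} and $\zeta(x')\le2r_{12}$. Inside the ball both sides of the claim are comparable to $1$.
\end{proof}

\section{Exact asymptotics}\label{sec:exact}

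\subsection{One electron close to the nucleus}\label{sec:cluster}

\begin{lemma}\label{lem:cluster}
There is a constant $C_*\asymp1$ such that, for every fixed $L$,
\[
\psi=C_*h\,\big(1+O(R^{-1/2})\big)\qquad\text{for }r_2\le L\text{ and large }R.
\]
\end{lemma}

\begin{proof}
For large $R$ let $\tilde\psi=\chi(r_2/\sqrt R)\psi$. On its support $\psi\lesssim h$ by Theorem \ref{thm:twosided}, and $W=O(r_2R^{-2})$. Where the cutoff is not constant the potential is bounded, so interior estimates give $|\nabla\psi|\lesssim h$ there. Hence
\[
(D_1+D_2)\tilde\psi=f,\qquad|f|\lesssim R^{-2}u(R)e^{-r_2/4}.
\]
Let $\varphi=(8\pi)^{-1/2}e^{-r_2/2}$. Write $\tilde\psi=g(X)\varphi+\psi^\perp$, with $\psi^\perp(X,\cdot)$ orthogonal to $\varphi$ in $L^2(\R^3)$.

The function $g$ is radial, $g\asymp u$, and $D_1g=O(R^{-2}u)$. By Lemma \ref{lem:u},
\[
\big(R^2u^2(g/u)'\big)'=O(u^2).
\]
So $R^2u^2(g/u)'$ has a limit at infinity. This limit is zero, because $g/u$ is bounded and $(Ru)^{-2}$ is not integrable. Thus
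\[
|(g/u)'|\lesssim(Ru)^{-2}\int_R^\infty u^2\,dr\lesssim R^{-3/2}.
\]
It follows that $g\varphi=C_*h(1+O(R^{-1/2}))$ for some $C_*\asymp1$.

Next, $(D_1+D_2)\psi^\perp=f^\perp$, where $f^\perp$ is the component of $f$ orthogonal to $\varphi$. Let $n(X)=\|\psi^\perp(X,\cdot)\|_2$. The inequality $-n\Delta_Xn\le-\langle\psi^\perp,\Delta_X\psi^\perp\rangle$ of \cite{HH} and the spectral gap of $D_2$ give, in the sense of distributions,
\[
(D_1+\tfrac3{16})n\le\|f(X,\cdot)\|_2\lesssim R^{-2}u.
\]
On the other hand, $(D_1+\frac3{16})(R^{-2}u)=(\frac3{16}+O(1/R))R^{-2}u$. For large $R$ the potential of $D_1+\frac3{16}$ is positive, and $n\lesssim u\to0$. The maximum principle yields $n\lesssim R^{-2}u$.

Finally, $e^{r_2/2}\psi^\perp$ solves an elliptic equation with bounded coefficients and right hand side $e^{r_2/2}f^\perp$. The local boundedness estimate \cite[Theorem 8.17]{GT} gives $|\psi^\perp|\lesssim R^{-2}u$ for $r_2\le L$.
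\end{proof}

\subsection{All directions}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $r_{12}\lesssim R$, we can fix $L$ so that \eqref{eq:Lb} gives $\cL b\le-cR^{-\alpha-\delta}/r_{12}$ for $r_2>L$. By \eqref{eq:error} we have $|V|+R^{-2}=o(-\cL b)$ there. Hence
\[
(H-E)\big(\phi(b\pm1)\big)\ge R^{-2}\phi
\]
for large $x\in\cC$ with $r_2>L$. By Lemma \ref{lem:sym}, both functions $(\phi b)^\sym\pm\phi^\sym$ are supersolutions in
\[
\Omega=\{|x|>R_1,\ |x|_0>L\}
\]
for some fixed $R_1$. Taking positive linear combinations, so are $C_1(\phi b)^\sym\pm C_*\phi^\sym$ for every $C_1\ge C_*$.

For large $x$ with $r_2\le L$ we have $\phi^\sym=\phi=h(1+O(1/R))$, by \eqref{eq:G} and \eqref{eq:phasefar}. Lemma \ref{lem:cluster} then gives
\begin{equation}\label{eq:final}
|\psi-C_*\phi^\sym|\le C_1(\phi b)^\sym
\end{equation}
for a suitable $C_1\ge C_*$, because $b\gtrsim R^{-\alpha-\delta}\ge R^{-1/2}$. By symmetry the same holds for $r_1\le L$. After increasing $C_1$, it also holds on the sphere $|x|=R_1$, and thus on $\partial\Omega$.

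Lemma \ref{lem:comparison}, applied to $\pm(\psi-C_*\phi^\sym)-C_1(\phi b)^\sym$, extends \eqref{eq:final} to $\Omega$. Since $b\lesssim|x|^{-\alpha}$, we obtain $\psi=C_*\phi^\sym(1+O(|x|^{-\alpha}))$ for all large $x$. By \eqref{eq:size} and \eqref{eq:exchange} we have $\phi^\sym(x)=(\Phi(x)+\Phi(x'))(1+O(1/|x|))$, which finishes the proof.
\end{proof}

\section{Bounds which are uniform in the coupling}\label{sec:weak}

Let $\beta=0$, so that $R=r_1$ and $w=1-\sigma$. For $U=0$ we have $\psi=e^{-(r_1+r_2)/2}$, and \eqref{eq:uniform} is clear. For any $\mu>0$ the triples $(0,U,\eps_U)$ with $\mu\le U\le U_c$ form a compact admissible set, by Lemma \ref{lem:sigma}. In this range the minimum in \eqref{eq:uniform} is comparable to $(1+r_{12})/(1+|x|_\infty)$. So \eqref{eq:uniform} follows from Theorem \ref{thm:twosided}. In particular, Theorem \ref{thm:critical} is proved.

It remains to treat $0<U\le\mu$ for a small absolute constant $\mu$. In this section all constants are independent of $U$. By Lemma \ref{lem:sigma} we have $\sigma\asymp U$, $1\le\nu\le4$, and $\kappa=1+O(\sigma)$. The computation in Lemma \ref{lem:u} now gives
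\begin{equation}\label{eq:usmall}
u(r)=(2/w)^{1/2}r^{\kappa-1}e^{-wr/2},\qquad D_1u=O(\sigma r^{-2})u,\qquad2p-w=O(\sigma/r).
\end{equation}

\subsection{The inner region}

\begin{lemma}\label{lem:inner}
If $\mu$ is small enough, then on $\R^6$
\[
\big|\ln\psi+\tfrac w2|x|_\infty+\tfrac12|x|_0\big|\lesssim1+\sigma^2|x|.
\]
\end{lemma}

\begin{proof}
By Harnack's inequality we may assume $|x|\ge100$. Let $\ell=|x|^{1/2}$, $\psi_0=e^{-(r_1+r_2)/2}$, and $\cL_0=\Delta-\partial_{r_1}-\partial_{r_2}$. Since $E+\frac12=\frac\sigma2-\frac{\sigma^2}4$, any function $J$ satisfies
\begin{equation}\label{eq:inner}
\frac{(H-E)(\psi_0e^J)}{\psi_0e^J}=\frac U{r_{12}}-\frac\sigma2+\frac{\sigma^2}4-\cL_0J-|\nabla J|^2.
\end{equation}
Take a smooth function $\theta$ with $\theta(t)=|t|$ for $|t|\ge1$, and put
\[
J_1=\tfrac12\Big(r_1+r_2+\ell\,\theta\Big(\frac{r_1-r_2}\ell\Big)\Big),\qquad J_2=r_{12}\,\chi\Big(\frac{2r_{12}}\ell\Big).
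\]
Then $J_1=|x|_\infty+O(\ell)$ and $J_2=O(\ell)$, and both have bounded gradients. We have $\cL_0J_1=-1+O(1/\ell)$. On the support of $J_2$,
\[
|(\partial_{r_1}+\partial_{r_2})r_{12}|\le|\hat x_1-\hat x_2|\lesssim1/\ell,
\]
so $\cL_0J_2=4/r_{12}+O(1/\ell)$ everywhere. Thus for $J_0=\frac\sigma2J_1+\frac U4J_2$ we have $|\nabla J_0|\lesssim\sigma$, and the right hand side of \eqref{eq:inner} with $J=J_0$ is $O(\sigma/\ell+\sigma^2)$.

The function $J_3=\sigma\ell+\sigma^2\ell^2$ satisfies $\cL_0J_3\le-\frac14(\sigma/\ell+\sigma^2)$ and $|\nabla J_3|\le\sigma/\ell+\sigma^2$. So for $J=J_0\pm KJ_3$ with $K\ge1$, the right hand side of \eqref{eq:inner} multiplied by $\pm1$ is at least
\[
(K/4-C-CK^2\sigma)(\sigma/\ell+\sigma^2).
\]
This is positive if we first fix $K$ large and then $\mu$ small. Lemma \ref{lem:comparison} gives
\[
\psi_0e^{J_0-KJ_3}\lesssim\psi\lesssim\psi_0e^{J_0+KJ_3}.
\]
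The claim follows from $\sigma\ell\le1+\sigma^2|x|$.
\end{proof}

\subsection{The outer region}

For a large constant $\Lambda$ let
\[
\mathcal D=\{|x|\ge\Lambda\sigma^{-2},\ r_2-r_1\le\sigma r_2/20\}.
\]
Recall $\rho=r_1-wr_2=r_1-r_2+\sigma r_2$, and note that $T\rho=0$. On $\mathcal D$ we have
\begin{equation}\label{eq:D}
\sigma|x|\lesssim\rho\le r_1,\qquad r_1\asymp|x|,\qquad\frac1{\sigma\rho}+\frac{r_2}{\rho^2}\lesssim\frac1\Lambda,\qquad r_1-r_2\ge-\frac\rho{19}.
\end{equation}
In particular, $\zeta\asymp r_{12}$ where $r_{12}\ge\rho/8$. Where $r_{12}\le\rho/4$ we have $r_2\asymp|x|$ and $\rho\asymp\sigma|x|$, and \eqref{eq:zetanear} holds with absolute constants.

We use \eqref{eq:conj} with a new choice of $\phi=he^G$ and of the corrector $b$:
\[
G=\chi\Big(\frac{8r_{12}}\rho\Big)\ln\frac{m(\sigma\zeta/4)}{(\sigma\rho)^\nu},\qquad
b=b_1-\frac{C_1\sigma}{r_1},\qquad b_1=\frac{\sigma r_2^2}{r_1\rho}.
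\]
Then $b$ is bounded, and
\begin{equation}\label{eq:sizeD}
e^G\asymp\min\Big\{1,\frac{1+\sigma\zeta}{\sigma\rho}\Big\}^\nu,\qquad|\nabla G|\lesssim\sigma.
\end{equation}

\begin{lemma}\label{lem:outer}
Let $\cE=b_1/r_2+\sigma/r_1^2$. For a suitable $C_1$, small $\mu$, and all large $\Lambda$ we have on $\mathcal D$
\[
|V|\lesssim\cE,\qquad\cL b\le-\tfrac12\cE,\qquad|\nabla b|^2\lesssim\Lambda^{-1}\cE,
\]
with constants independent of $\Lambda$.
\end{lemma}

\begin{proof}
We begin with $V$. Where $r_{12}\ge\rho/8$ we have $|W|\le Ur_2/(r_1r_{12})\lesssim\cE$. With \eqref{eq:usmall} this settles the region $r_{12}\ge\rho/4$, where $G=0$. In the remaining region $\cE\asymp\sigma/\rho\asymp1/|x|$, and the last two terms of \eqref{eq:V} are $O(\cE)$.

If $\rho/8\le r_{12}\le\rho/4$, then $G$ is a function of $(\zeta,r_{12},\rho)$ whose partial derivatives of order $j\le2$ are $O(\rho^{-j})$. Also $T\zeta=O(\sigma)$ and $Tr_{12}=T\zeta-\sigma=O(\sigma)$. Hence
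\[
|TG|+|\Delta G|+|\nabla G|^2\lesssim\sigma/\rho+\rho^{-2}\lesssim\cE.
\]
If $r_{12}\le\rho/8$, then \eqref{eq:zetanear} and Lemma \ref{lem:m} give
\[
\frac{(\Delta+T)\,m(\sigma\zeta/4)}{m(\sigma\zeta/4)}=\frac U{r_{12}}+O\Big(\frac1{|x|}\Big).
\]
The factor $(\sigma\rho)^{-\nu}$ contributes $O(\sigma/\rho)$, and $W=U/r_{12}+O(\sigma/|x|)$. So $|V|\lesssim\cE$ in all cases.

We turn to $b$. Since $wr_2<r_1$, we have $Tb_1=b_1(w/r_1-2/r_2)\le-b_1/r_2$. Moreover,
\[
|\Delta b_1|\lesssim b_1(r_2^{-2}+\rho^{-2}),\qquad|\nabla b_1|^2\lesssim b_1^2(r_2^{-2}+\rho^{-2}).
\]
By \eqref{eq:D} we have $b_1\rho^{-2}\lesssim\Lambda^{-1}b_1/r_2$ and $b_1/r_2\lesssim\Lambda^{-1}$. This gives the bound on $|\nabla b|^2$, and also $|(2p-w)\partial_{r_1}b_1|\lesssim\Lambda^{-1}b_1/r_2$. The term $b_1r_2^{-2}=\sigma/(r_1\rho)$ is at most $2\sigma/r_1^2$ if $r_2\le r_1/2$, and it is $O(\Lambda^{-1}b_1/r_2)$ otherwise.

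The operator $\cL'=\cL-2\nabla G\cdot\nabla$ satisfies $\cL'r_1^{-1}=2p/r_1^2\ge1/(2r_1^2)$. Thus we can fix $C_1$ so that $\cL'b\le-\frac34\cE$ for all large $\Lambda$.

It remains to bound $\nabla G\cdot\nabla b$ from above. On the support of $G$,
\[
\nabla G=a\nabla\zeta+O(1/\rho)\quad\text{with }0\le a\lesssim\sigma,\qquad\nabla b=-\frac{b_1}\rho\nabla\rho+O(1/|x|).
\]
By \eqref{eq:zeta}, $\nabla\zeta\cdot\nabla\rho=(A+wB)\zeta/r_{12}\ge0$. So the product of the two main terms is nonpositive, and
\[
\nabla G\cdot\nabla b\le C(\sigma/|x|+\rho^{-2})\le C(\sigma+\Lambda^{-1})\cE.
\]
This proves the bound on $\cL b$ for small $\mu$ and large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $f_\pm=\phi e^{\pm Kb}$. By \eqref{eq:conj},
\[
(H-E)f_\pm=\big(V\mp K\cL b-K^2|\nabla b|^2\big)f_\pm.
\]
We fix $K$ large. Then Lemma \ref{lem:outer} gives $\pm(H-E)f_\pm\ge\cE f_\pm$ on $\mathcal D$ for all large $\Lambda$.

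Define $f_\pm^\sym$ as before, but with $\chi_2=\chi\big(50(r_2-r_1)/(\sigma r_2)\big)$ in place of $\chi_1$. On the support of $\nabla\chi_2$ we have $r_2-r_1\asymp\sigma|x|$ and
\[
|\nabla\chi_2|\lesssim\frac1{\sigma|x|},\qquad|T\chi_2|+|\Delta\chi_2|\lesssim\frac1{|x|},\qquad|\nabla(G\pm Kb)|\lesssim\sigma.
\]
Hence the commutator is
\[
[\Delta,\chi_2]f_\pm=f_\pm\,(\cL\chi_2\pm2K\nabla b\cdot\nabla\chi_2)=O(h(x)/|x|).
\]
At the same points $\chi_2(x')=1$ and $(\cE f_\pm)(x')\asymp h(x')/|x|$. Furthermore,
\begin{equation}\label{eq:exchangeD}
\frac{h(x)}{h(x')}=\Big(\frac{r_1}{r_2}\Big)^{\kappa-1}e^{-\sigma(r_2-r_1)/2},
\end{equation}
which is $O(e^{-c\Lambda})$ there. So we can fix $\Lambda$ such that $f_+^\sym$ is a supersolution and $f_-^\sym$ is a subsolution in $|x|>\Lambda\sigma^{-2}$.

Let $\Psi$ be the right hand side of \eqref{eq:uniform}. For $r_1\ge r_2$ we have $r_{12}\le\zeta\le2r_{12}$ and $\sigma r_1\le\rho\le r_{12}+\sigma r_1$. So \eqref{eq:sizeD} gives $f_\pm(x)\asymp\Psi(x)$. The second summand of $f_\pm^\sym$ is $\lesssim\Psi(x)$, by \eqref{eq:exchangeD}, $\zeta(x')\le2r_{12}$, and $\rho(x')\gtrsim\sigma|x|$. Thus $f_\pm^\sym\asymp\Psi$ for $|x|\ge\Lambda\sigma^{-2}$.

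For $|x|\le\Lambda\sigma^{-2}$ the minimum in \eqref{eq:uniform} is comparable to $1$. So is $(1+|x|_\infty)^{\kappa-1}$, because $\sigma\ln(1+\Lambda\sigma^{-2})$ is bounded. Lemma \ref{lem:inner} therefore gives $\psi\asymp\Psi$ on this ball, including its boundary. Lemma \ref{lem:comparison} extends this to the exterior.
\end{proof}

\appendix

\section{The comparison principle}

Our comparison functions are locally Lipschitz, and they are twice continuously differentiable off the set $\{r_1r_2r_{12}=0\}$, with locally integrable second derivatives. This set has codimension three. So differential inequalities which hold pointwise off it also hold weakly. The next lemma is a version of Agmon's comparison principle \cite{Ag85}, see also \cite[Appendix B]{HJL}.

\begin{lemma}\label{lem:comparison}
Let $\Omega\ne\R^6$ be open and let $g\in H^1_{\rm loc}(\Omega)\cap C(\overline\Omega)$ be real. Assume that $(H-E)g\le0$ weakly in $\Omega$, that $g\le0$ on $\partial\Omega$, and that $g_+\in L^2(\Omega)$. Then $g\le0$ in $\Omega$.
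\end{lemma}

\begin{proof}
For $s>0$ the function $f=(g/\psi-s)_+$ vanishes near each point of $\partial\Omega$. Extend it by zero. Let $\xi\in C_0^\infty(\R^6)$ be real. Test the inequality for $g$ with $\psi f\xi^2$, test the equation for $\psi$ with $gf\xi^2$, and subtract. This gives $\int\psi^2\,\nabla f\cdot\nabla(f\xi^2)\le0$, hence
\[
\int\psi^2\xi^2|\nabla f|^2\le4\int\psi^2f^2|\nabla\xi|^2\le4\int_\Omega g_+^2|\nabla\xi|^2.
\]
Take $\xi=\chi(|x|/n)$ and let $n\to\infty$. Then $f$ is constant on $\R^6$, and so it is zero. Finally let $s\to0$.
\end{proof}

\section{Bounds on the relative speed}

\begin{lemma}\label{lem:sigma}
If $\beta=0$ and $0<U\le U_c$, then $U/4\le\sigma\le U$. If $\beta>0$ and $8\beta<U\le1$, then $\sigma>0$.
\end{lemma}

\begin{proof}
Let $\beta=0$. Concavity, $E_0=-\frac12$, $E_{U_c}=-\frac14$, and $U_c\le2$ give $E_U\ge-\frac12+\frac U8$. Thus $w^2=4\eps_U\le1-U/2$, and so $\sigma\ge U/4$.

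The bound $\sigma\le U$ is trivial for $U\ge1$. For $U<1$ use the trial function $e^{-(1-U)r_1/2}e^{-r_2/2}$. By Newton's theorem its expectation of $1/r_{12}$ is at most that of $1/r_1$. Hence $E_U\le-\frac14-\frac14(1-U)^2$, that is, $w\ge1-U$.

For $\beta>0$ we have $-\Delta_\beta\ge-(1-\beta)\Delta$, so $E\ge E_U/(1-\beta)$ by scaling. This gives $w^2\le(1+\beta)(1+\beta-U/2)$, which is less than $(1-\beta)^2$ if $U>8\beta$.
\end{proof}

\end{document}
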